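# A short proof of the Loewy structure of the projective modules of unrolled quantum $\mathfrak{sl}_3$ at a fourth root of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creutzig, Ridout and Rupert determined the Loewy diagrams of all indecomposable projective weight modules of the unrolled restricted quantum group of $\mathfrak{sl}_3$ at $q=\sqrt{-1}$. We give a short proof whose only quantum-group input is the PBW theorem. In the difficult case, the Verma modules are the quadrilateral faces of a bipartite graph. We show that composing maps between projectives around a face never gives zero. This yields the layers, the uniqueness of the Loewy series and every arrow, for the 24- and 48-dimensional projectives at once.

## 1. The theorem

### Setting

A weight is a pair $\lambda=(a,b)=(\lambda(H_1),\lambda(H_2))\in\mathbb C^2$. The positive roots are $\alpha_1=(2,-1)$, $\alpha_2=(-1,2)$ and $\alpha_3=(1,1)$. Write $\mu\ge\lambda$ if $\mu-\lambda$ is a sum of positive roots, and put $[c]=\sin(\pi c/2)$.

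Throughout, *module* means a finite-dimensional weight module of $\overline U{}^H_q(\mathfrak{sl}_3)$ at $q=\sqrt{-1}$, as in [CRR]. Explicitly, it is a finite-dimensional graded space $V=\bigoplus_\mu V(\mu)$ with operators $E_i,F_i$ of weights $\alpha_i,-\alpha_i$ ($i=1,2$) satisfying

$$E_i^2=F_i^2=0,\qquad (E_1E_2)^2=(E_2E_1)^2,\qquad (F_1F_2)^2=(F_2F_1)^2,$$

$$E_iF_j-F_jE_i=\delta_{ij}[\mu(H_i)]\quad\text{on }V(\mu).$$

Let $M_\lambda$ be the Verma module of highest weight $\lambda$, let $L_\lambda$ be its simple head, and let $P_\lambda$ be its projective cover.

The *degree* of $\lambda$ is the number of odd integers among
$$\lambda_1=a+1,\qquad \lambda_2=b+1,\qquad \lambda_3=a+b+2.$$
It is at most 2, and equals 2 exactly when $a,b$ are integers that are not both odd. A weight of degree 2 has *type $0$* if $\lambda\in2\mathbb Z^2$, that is, if $\lambda_1,\lambda_2$ are odd. It has *type* $i\in\{1,2\}$ if $\lambda\in\alpha_i+2\mathbb Z^2$, that is, if $\lambda_i,\lambda_3$ are odd. In type $i$ we put $j=3-i$.

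*Layer $m$* of a module is $V_{[m]}=\operatorname{rad}^mV/\operatorname{rad}^{m+1}V$. A module is *rigid* if its radical and socle series coincide, or equivalently if it has only one Loewy series. Its Loewy diagram has an arrow from $L_\mu$ in layer $m$ to $L_\nu$ in layer $m+1$ when $\operatorname{rad}^mV/\operatorname{rad}^{m+2}V$ has a non-split subquotient of length two with head $L_\mu$ and socle $L_\nu$. As in [CRR, Figure 3], isomorphic factors in one layer form a single node.

For $\lambda$ of degree 2, define $n$ and weights $y_k,z_k,t_k$ ($k\in\mathbb Z/n$) by the following tables.

**Type $0$: $n=6$.**

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $y_k-\lambda$ | $\alpha_1$ | $\alpha_1+\alpha_3$ | $\alpha_2+\alpha_3$ | $\alpha_2$ | $-\alpha_1$ | $-\alpha_2$ |
| $z_k-\lambda$ | $2\alpha_1$ | $2\alpha_3$ | $2\alpha_2$ | $-2\alpha_1$ | $-2\alpha_3$ | $-2\alpha_2$ |
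| $t_k-\lambda$ | $\alpha_1+\alpha_3$ | $2\alpha_3$ | $\alpha_2+\alpha_3$ | $\alpha_2$ | $0$ | $\alpha_1$ |

**Type $i$: $n=3$.**

| $k$ | 1 | 2 | 3 |
|---|---|---|---|
| $y_k-\lambda$ | $\alpha_i$ | $-\alpha_i$ | $-\alpha_j-\alpha_3$ |
| $z_k-\lambda$ | $\alpha_3$ | $-\alpha_3$ | $\alpha_i-\alpha_j$ |
| $t_k-\lambda$ | $\alpha_3$ | $0$ | $\alpha_i$ |

**Theorem** ([CRR, Theorem 3.5 and Figure 3]). *Every $P_\lambda$ is rigid.*

**(0)** *If $\lambda$ has degree 0, then $P_\lambda=M_\lambda=L_\lambda$.*

**(1)** *If $\lambda$ has degree 1, with $\lambda_k$ odd, then $\operatorname{ch}P_\lambda=\operatorname{ch}M_\lambda+\operatorname{ch}M_{\lambda+\alpha_k}$. The layers are*
$$L_\lambda\ \Big|\ L_{\lambda+\alpha_k}\oplus L_{\lambda-\alpha_k}\ \Big|\ L_\lambda,$$
*and all four possible arrows are present.*

**(2)** *If $\lambda$ has degree 2, then $\operatorname{ch}P_\lambda=\sum_k\operatorname{ch}M_{t_k}$. The layers are*
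$$L_\lambda\ \Big|\ \bigoplus_kL_{y_k}\ \Big|\ L_\lambda^{\oplus(n-2)}\oplus\bigoplus_kL_{z_k}\ \Big|\ \bigoplus_kL_{y_k}\ \Big|\ L_\lambda .$$
*Two nodes in consecutive layers are joined by an arrow exactly when, for some $k$, one is $L_{y_k}$ and the other is $L_\lambda$, $L_{z_{k-1}}$ or $L_{z_k}$.*

To compare labels with [CRR], note that $-\alpha_j-\alpha_3=\alpha_i-2\alpha_3$ and $\alpha_i-\alpha_j=2\alpha_i-\alpha_3$.

### Previous work

The only earlier proof I know is that of [CRR]. It takes the irreducibility criterion for Verma modules, BGG reciprocity and the self-duality of projectives from Rupert [R]. It computes the simple and Verma modules case by case, and then assembles each family of projectives by fitting together standard and costandard filtrations. Two arrows in the 24-dimensional projective come from neither filtration and need a separate non-existence lemma. The layers and rigidity of the 48-dimensional projective are stated to follow by the same procedure.

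Harper [H] describes the projective covers for the non-unrolled quantum group as induced modules. Bowman, Doty and Martin [BDM] give diagrams for the analogous tilting modules of $SL_3$ in characteristic 2.

### What is new

The contribution is the proof.

- The fitting together of filtrations and the non-existence lemma are replaced by one formal statement, Lemma 3. It gives the layers and arrows of both large projectives by the same argument.
- The simple modules, the irreducibility criterion and the Verma diagrams [CRR, Theorem 3.2] are all read from one row of formulas, (1) below.
- No result of [CRR] or [R] is assumed. The general facts we need are reproved in Section 2.

The picture of standard modules as faces is borrowed from the rhombal algebras of Peach and Chuang–Turner [CT]. The use of a bipartite Ext-quiver to control Loewy layers is familiar from blocks of symmetric groups; see [ChT, T]. We use no results from these papers. The tensor product formulas and vertex algebra conjectures of [CRR] are not considered here.

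## 2. Standard facts

Let $w$ run over the eight words $\varnothing,1,2,12,21,121,212,1212$, with $2121$ identified with $1212$. Write $F_{12}=F_1F_2$, and so on. Let $Q_\lambda$ be the module freely generated by a vector $1_\lambda$ of weight $\lambda$. The PBW theorem (see [L] or [H, §2]) says that the 64 vectors $F_uE_w1_\lambda$ form a basis of $Q_\lambda$. Consequently $M_\lambda$ has the basis $v_w=F_wv$, where $v$ is its generator.

A nonzero weight vector is *maximal* if $E_1$ and $E_2$ kill it. Every nonzero module contains one, so the $L_\lambda$ are all the simple modules. Since $\operatorname{Hom}(Q_\lambda,V)=V(\lambda)$, the module $Q_\lambda$ is projective and has $P_\lambda$ as a summand. As usual, $\dim\operatorname{Hom}(P_\lambda,V)=[V:L_\lambda]$.

Let $V^\vee=\bigoplus_\mu V(\mu)^*$, with $E_i$ acting as the transpose of $F_i$ and vice versa. This exact duality preserves characters, so it fixes the simple modules.

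**Lemma 1.**

(a) $\operatorname{ch}P_\lambda=\sum_\mu[M_\mu:L_\lambda]\operatorname{ch}M_\mu$.

(b) *$P_\lambda^\vee\cong P_\lambda$. In particular, $P_\lambda$ is injective with socle $L_\lambda$.*

(c) $[(P_\lambda)_{[1]}:L_\mu]=\dim\operatorname{Ext}^1(L_\lambda,L_\mu)=[(M_\lambda)_{[1]}:L_\mu]+[(M_\mu)_{[1]}:L_\lambda]$.

(d) *If the layers of $P_\lambda$ read the same backwards, then $P_\lambda$ is rigid.*

These facts and arguments are standard; compare [HN, R].

*Proof.* Write $P=P_\lambda$.

(a) The module $Q_\lambda$ is graded free over the graded local algebra generated by $F_1,F_2$, and hence so is its summand $P$. Thus $\operatorname{ch}P=\sum_\mu m_\mu\operatorname{ch}M_\mu$, where $m_\mu=\dim\bigl(P/(F_1P+F_2P)\bigr)(\mu)$. The dual of this weight space is $\operatorname{Hom}(M_\mu,P^\vee)\cong\operatorname{Hom}(P,M_\mu^\vee)$, of dimension $[M_\mu:L_\lambda]$.

(b) Let $\phi\in Q_\lambda^\vee(\lambda)$ extract the coefficient of $F_{1212}E_{1212}1_\lambda$. Given $0\ne r\in Q_\lambda$, choose a term $F_uE_w1_\lambda$ of $r$ with the most letters. Choose $u',w'$ with $F_{u'}F_u=F_{1212}$ and $E_{w'}E_w=E_{1212}$. The $E$'s commute with the $F$'s up to terms with fewer letters, so only the chosen term contributes to $\phi(F_{u'}E_{w'}r)$. This number is therefore nonzero.

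Hence $\ker\phi$ contains no nonzero submodule, which means that $\phi$ generates $Q_\lambda^\vee$. The resulting surjection $Q_\lambda\to Q_\lambda^\vee$ is an isomorphism by dimension. So $P^\vee$ is an indecomposable projective $P_\mu$ with the same character as $P$. By (a), the lowest weight of $P_\mu$ is $\mu-2\alpha_3$, and therefore $\mu=\lambda$.

(c) The first equality holds for any projective cover. Both sides of the second are symmetric in $\lambda,\mu$, the left side by duality. We may thus assume $\mu\not>\lambda$, so that the last term vanishes. In an extension $0\to L_\mu\to V\to M_\lambda\to0$, neither $\lambda+\alpha_1$ nor $\lambda+\alpha_2$ is a weight. A lift of $v$ of weight $\lambda$ is then maximal, and the extension splits. The long exact sequence gives $\operatorname{Ext}^1(L_\lambda,L_\mu)\cong\operatorname{Hom}(\operatorname{rad}M_\lambda,L_\mu)$.

(d) If there are $\ell$ layers, then $\operatorname{rad}^{\ell-m}P\subseteq\operatorname{soc}^mP\cong(P/\operatorname{rad}^mP)^\vee$. By hypothesis, the two sides have the same length. ∎

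## 3. Verma modules

Call a module a *diamond of shape* $(x,y,z,w)$ if it has head $L_x$, socle $L_z$, and $\operatorname{rad}/\operatorname{soc}\cong L_y\oplus L_w$. A diamond is rigid, and its dual is a diamond of shape $(z,y,x,w)$.

**Lemma 2.**

(0) *If $\lambda$ has degree 0, then $M_\lambda$ is simple.*

(1) *If $\lambda$ has degree 1, with $\lambda_k$ odd, then $\operatorname{rad}M_\lambda\cong L_{\lambda-\alpha_k}$. The weights $\lambda\pm\alpha_k$ also have degree 1, with the same $k$.*

(2) *If $\lambda$ has degree 2, then $M_\lambda$ is a diamond of the following shape.*

| type of $\lambda$ | shape | types of its entries |
|---|---|---|
| $0$ | $(\lambda,\ \lambda-\alpha_1,\ \lambda-2\alpha_3,\ \lambda-\alpha_2)$ | $(0,1,0,2)$ |
| $i$ | $(\lambda,\ \lambda-\alpha_i,\ \lambda-\alpha_3,\ \lambda-\alpha_j-\alpha_3)$ | $(i,0,j,0)$ |

*Proof.* The commutation relations and $[a-1]=-[a+1]$ give, from left to right,

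$$\begin{array}{c|ccccccc}
w&1&2&12&21&121&212&1212\\\hline
E_1v_w&[a]v&0&[a+1]v_2&[a]v_2&[a]v_{12}-[a+1]v_{21}&0&[a]v_{212}
\end{array}\tag{1}$$

The action of $E_2$ is obtained by exchanging $1\leftrightarrow2$ in the subscripts and $a\leftrightarrow b$.

The numbers $[c]$ and $[c+1]$ never both vanish. On the span of $v_{12},v_{21}$, the equations $E_1u=E_2u=0$ have determinant $[a+1][b+1]-[a][b]=[a+b+1]$. So, up to scalars, the maximal vectors other than $v$ are:

- $u_1=v_1$, if $\lambda_1$ is odd;
- $u_2=v_2$, if $\lambda_2$ is odd;
- $u_3=[a]v_{12}-[a+1]v_{21}$, if $\lambda_3$ is odd;
- $v_{1212}$, if $\lambda_1$ and $\lambda_2$ are both odd.

*Degree 0.* Every nonzero submodule contains a maximal vector, hence contains $v$.

*Degree 1.* Here $\lambda\notin\mathbb Z^2$, and adding $\pm\alpha_k$ changes $\lambda_k$ by $\pm2$. This proves the assertion about $\lambda\pm\alpha_k$. Every nonzero proper submodule contains $u_k$, so $u_k$ generates a copy of $L_{\lambda-\alpha_k}$. Applying the $F_w$ to $u_k$ shows that this has dimension 4. (For $k=3$, both coefficients of $u_3$ are nonzero because $a\notin\mathbb Z$.) The same argument in $M_{\lambda+\alpha_k}$ gives $\dim L_\lambda=4$, so there are no other composition factors.

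*Degree 2.* By symmetry, assume that $a$ is even. The only basis vectors sharing a weight are $v_{12}$ and $v_{21}$. They are eigenvectors of $F_1E_1$ with the distinct eigenvalues $[a+1]$ and $0$. Hence every submodule is spanned by basis vectors. Up to sign, the nonzero actions of the generators on the basis are

$$\begin{aligned}
F_1,F_2:&\quad \varnothing\to1\to21\to121\to1212,\qquad \varnothing\to2\to12\to212\to1212;\\
E_1:&\quad 12\to2,\quad121\to21;\\
E_2\ (b\text{ even}):&\quad 21\to1,\quad212\to12;\\
E_2\ (b\text{ odd}):&\quad 2\to\varnothing,\quad12\to1,\quad212\to21,\quad1212\to121.
\end{aligned}$$

The composition factors are the strongly connected components of this directed graph. They form a diamond:

| | head | middle | socle |
|---|---|---|---|
| $b$ even | $\{\varnothing\}$ | $\{1,21,121\}$, $\{2,12,212\}$ | $\{1212\}$ |
| $b$ odd | $\{\varnothing,2,12\}$ | $\{1\}$, $\{212\}$ | $\{21,121,1212\}$ |

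The first word in each component gives its highest weight. ∎

**Proof of parts (0) and (1) of the Theorem.** If $\lambda$ has degree 0, then by Lemma 2 the only Verma module with a factor $L_\lambda$ is $M_\lambda=L_\lambda$. Lemma 1(a) gives $P_\lambda=L_\lambda$.

If $\lambda$ has degree 1, then $L_\lambda$ occurs only in $M_\lambda$ and $M_{\lambda+\alpha_k}$, once in each. Lemma 1(a) gives the character, so the factors of $P_\lambda$ are $L_{\lambda\pm\alpha_k}$ and two copies of $L_\lambda$. By Lemma 1(c), layer 1 is $L_{\lambda+\alpha_k}\oplus L_{\lambda-\alpha_k}$, which leaves $L_\lambda$ for layer 2. Lemma 1(d) gives rigidity. All four arrows are present because the head and socle are simple. ∎

## 4. Projectives of degree 2

### The graph

Regard each shape in Lemma 2(2) as a 4-cycle. Call it a *face*, and call its first entry its *top*. Let $\Gamma$ be the graph on the weights of degree 2 whose edges are the sides of the faces. It is bipartite, since every edge has exactly one endpoint of type 0.

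Fix a vertex $x=\lambda$. The three shapes, with tops of types $0,1,2$, have twelve positions in all. Six have type 0, three have type 1 and three have type 2. Placing $x$ in each position of its type gives the tables of Section 1:

> The faces containing $x$ are the $n$ cycles $x,y_k,z_k,y_{k+1}$, and the $k$-th has top $t_k$.

Lemma 1(a) now gives the character in the Theorem, and hence

$$[P_x]=n[L_x]+2\sum_k[L_{y_k}]+\sum_k[L_{z_k}].\tag{2}$$

The weights $x,y_k,z_k$ are all distinct. In particular,

$$\dim\operatorname{Hom}(P_z,P_x)=1\quad\text{whenever $x,z$ are opposite vertices of a face.}\tag{3}$$

Every edge joins the top of some face to one of its two neighbours in that face. It suffices to check this at an endpoint $x$ of type $i$, where it holds for $xy_2$ and $xy_3$ because $t_2=x$, and for $xy_1$ because $t_3=y_1$. By Lemma 1(c), therefore, $\operatorname{Ext}^1(L_x,L_\mu)\ne0$ exactly when $\mu$ is adjacent to $x$ in $\Gamma$, and

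$$(P_x)_{[1]}\cong\bigoplus_kL_{y_k}.\tag{4}$$

### Walking around a face

For each ordered pair of adjacent vertices $x,y$, choose **any** homomorphism $f_{xy}:P_y\to P_x$ whose image is not contained in $\operatorname{rad}^2P_x$. By (4), such maps exist, and for fixed $x$ their images sum to $\operatorname{rad}P_x$. For a walk in $\Gamma$, put

$$\langle x_0x_1\cdots x_m\rangle=f_{x_0x_1}\circ\cdots\circ f_{x_{m-1}x_m}:P_{x_m}\to P_{x_0}.$$

This map sends $\operatorname{rad}^rP_{x_m}$ into $\operatorname{rad}^{r+m}P_{x_0}$.

**Lemma 3.** *Let $x,y,z,w$ be the vertices of a face in cyclic order, with any starting point and either orientation. Then*
$$\langle xyzwx\rangle\ne0\qquad\text{and}\qquad\langle xyxwx\rangle\ne0 .$$

*Proof.* **Step 1.** *If a diamond $D$ of shape $(x,y,z,w)$ exists, then $\langle xyz\rangle\ne0$.*

Take a surjection $\pi:P_x\to D$. The images of the maps $\pi f_{xy'}$ sum to $\operatorname{rad}D$, which has $L_y$ as a quotient. Only the image with $y'=y$ can map onto $L_y$, so $\pi f_{xy}\neq0$. Its image has head $L_y$, so it is the submodule of length two with factors $L_y,L_z$. The same reasoning applied to this image gives $\pi f_{xy}f_{yz}\ne0$.

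**Step 2.** *If $g:P_z\to P_x$ and $h:P_x\to P_z$ are nonzero, then $gh\ne0$.*

The image of $h$ maps onto $L_x=\operatorname{soc}P_x$. Since $P_x$ is injective, this map extends to $g':P_z\to P_x$, and $g'h\ne0$. By (3), $g$ is a nonzero multiple of $g'$.

**Step 3.** Relabel the face as $t,s,u,s'$, with top $t$. Step 1, applied to $M_t$ and $M_t^\vee$, shows that
$$\langle tsu\rangle,\quad\langle ts'u\rangle,\quad\langle ust\rangle,\quad\langle us't\rangle$$
are nonzero. By Step 2, so are $\langle tsus't\rangle$ and $\langle usts'u\rangle$. Hence their middle factors $\langle sus'\rangle$ and $\langle sts'\rangle$ are nonzero, and likewise with $s,s'$ exchanged. Thus all eight two-step walks between opposite vertices of the face give nonzero maps.

Step 2 now gives $\langle xyzwx\rangle\ne0$ for every starting point and orientation. Finally, $\langle yxw\rangle$ is a nonzero multiple of $\langle yzw\rangle$ by (3), so $\langle xyxwx\rangle\ne0$ as well. ∎

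### Proof of part (2) of the Theorem

Put $P=P_x$ and $S=\operatorname{soc}^2P$.

**Layers.** By (4) and self-duality, $S/\operatorname{soc}P\cong\bigoplus_kL_{y_k}$. Since $\operatorname{soc}P=L_x$ is simple and $S$ is not semisimple, $\operatorname{rad}S=\operatorname{soc}P$. So $S$ is a sum of images of maps $g:P_{y_k}\to S$.

Each such $g$ satisfies $gf_{y_kz_k}=0$, because $L_{z_k}$ is not a factor of $S$. By Lemma 3, $g$ is therefore not a permitted choice for $f_{xy_k}$. In other words, $g\in\operatorname{Hom}(P_{y_k},\operatorname{rad}^2P)$. This space is one-dimensional by (2) and (4). It contains $\langle xy_{k+1}z_ky_k\rangle$, which is nonzero by Lemma 3 and has image in $\operatorname{rad}^3P$. Hence $S\subseteq\operatorname{rad}^3P$.

Subtracting the factors of $P/\operatorname{rad}^2P$ and of $S$ from (2) gives

$$[\operatorname{rad}^2P/S]=(n-2)[L_x]+\sum_k[L_{z_k}].$$

These vertices all lie on one side of the bipartite graph $\Gamma$. There are no non-split extensions among the corresponding simple modules, so $\operatorname{rad}^2P/S$ is semisimple. Therefore
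$$\operatorname{rad}^3P=S,\qquad \operatorname{rad}^4P=\operatorname{soc}P,\qquad \operatorname{rad}^5P=0.$$
The layers are as stated, and $P$ is rigid by Lemma 1(d).

**Arrows.** Suppose $\langle x_0\cdots x_4\rangle\ne0$ with $x_0=x$, and let $0\le m\le3$. Let
$$\pi:P_{x_m}\to\operatorname{rad}^mP/\operatorname{rad}^{m+2}P$$
be induced by $\langle x_0\cdots x_m\rangle$, which is the identity if $m=0$. Then $\pi f_{x_mx_{m+1}}\ne0$, since otherwise $\langle x_0\cdots x_4\rangle$ would have image in $\operatorname{rad}^5P=0$. So the image of $\pi$ has simple head $L_{x_m}$ and a semisimple radical containing $L_{x_{m+1}}$. It thus has a non-split quotient with these two factors. This is an arrow from $L_{x_m}$ in layer $m$ to $L_{x_{m+1}}$ in layer $m+1$.

By Lemma 3, this applies to

$$\langle x\,y_k\,z_k\,y_{k+1}\,x\rangle,\qquad\langle x\,y_{k+1}\,z_k\,y_k\,x\rangle,\qquad\langle x\,y_k\,x\,y_{k+1}\,x\rangle .$$

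These walks supply every arrow in the statement.

Any other arrow would require an edge of $\Gamma$ between $z_k$ and some $y_l$ with $l\ne k,k+1$. If $x$ has type 0, there is none, because $y_l$ has only three neighbours, namely $x,z_{l-1},z_l$. If $x$ has type $i$, then $z_k$ has type $j$, so its neighbours differ from it by $\pm\alpha_j$ and $-\alpha_i-\alpha_3$. The three differences $y_{k+2}-z_k$ are $-\alpha_j-2\alpha_3$, $\alpha_i+\alpha_3$ and $\alpha_j-2\alpha_i$, so again there is none. ∎

### Remark: the colours in [CRR, Figure 3]

That figure also marks the arrows that come from standard and costandard filtrations. These can be read off from the Theorem.

Since $P_\lambda$ is free over the algebra generated by $F_1,F_2$, a vector of maximal weight generates a Verma submodule with free quotient. Repeating this gives a standard filtration, whose factors are determined by the character.

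The radical series of $P_\lambda$ induces a filtration with semisimple quotients on each Verma factor. So the head, the middle factors and the socle of a diamond lie in strictly increasing layers. The $L_{y_k}$ occur only in layers 1 and 3, the $L_{z_k}$ only in layer 2, and $L_\lambda$ only in layers 0, 2 and 4. Hence $M_{t_k}$ occupies layers $0,1,2$ if $t_k=\lambda$, layers $2,3,4$ if $t_k=z_k$, and layers $1,2,3$ otherwise. Likewise, in degree 1, $M_\lambda$ occupies layers $0,1$ and $M_{\lambda+\alpha_k}$ occupies layers $1,2$.

The arrows of these Verma factors are the red ones. Duality turns them upside down into the costandard arrows, which are blue unless already red. The remaining arrows are green.
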